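\documentclass[a4paper]{amsart}

\usepackage{amssymb, enumitem}
\def\fdd{\stackrel{\textnormal{fdd}}{\Longrightarrow}}
\def\C{{\mathbb{C}}}
\def\E{{\mathbb{E}}}
\def\H{{\mathbb{H}}}
\def\N{{\mathbb{N}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\y{{\mathbb{Y}}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{conditionH}{Condition H}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Crump--Mode--Jagers forests with short edges]{Height and contour processes of Crump--Mode--Jagers forests: an elementary proof of the short-edge scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

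\begin{abstract}
A Crump--Mode--Jagers (CMJ) forest can be explored through its height process, which lists the birth dates, or through its contour process. Schertzer and Simatos proved that, when life-lengths have finite mean, the two processes have the same finite-dimensional scaling limit up to a constant time change, even though neither needs to be tight as a process.

We give a short and self-contained proof of this theorem under weaker assumptions. An exact identity removes the feedback of the height on the clock of the contour, and two first-moment inequalities do the rest. No spine process, renewal theorem or convergence of the genealogy is needed. We also obtain short proofs of the companion theorems on the height process and on the finite-dimensional convergence of the trees.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Galton--Watson forests and the constant time change}
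The height process of a planar forest lists the generations of its vertices in depth-first order. The contour process gives the height of a particle that goes around the forest at unit speed. For critical Galton--Watson forests, their scaling limits go back to Aldous~\cite{Aldous} in the finite variance case, and are treated in general by Duquesne and Le Gall~\cite{DLG}. The two limits differ by a factor $2$ in time. The proof of this fact~\cite[Section 2.4]{DLG} uses the functional convergence of the height process to a continuous limit, thanks to which a small error in time causes only a small error in height.

\subsection{Crump--Mode--Jagers forests} \label{sub:construction}
In a chronological forest, each individual is described by a \emph{stick} $(V,\cP)$. Here $V \in (0,\infty)$ is a life-length, and $\cP$ is a finite point measure on $(0,V]$ whose atoms are the ages at which the individual has children. Following~\cite{SS1}, we build a forest from a sequence of sticks $\omega_n = (V_n,\cP_n)$, $n \geq 0$, by maintaining a list of \emph{stubs}, that is, of births still waiting for a stick. The list is initially empty, and step $n \geq 0$ consists of two operations.
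\begin{enumerate}
\item Remove the highest stub and call $\H(n)$ its height. The individual who created this stub is the parent of $n$. If there is no stub, then $n$ is a root and $\H(n) = 0$.
\item For each atom $y$ of $\cP_n$, counted with multiplicity, individual $n$ creates a stub at height $\H(n) + y$.
\end{enumerate}
The sequence $\H$ of birth dates is the \emph{chronological height process}. A particle that goes around the grafted sticks at unit speed defines the \emph{chronological contour process} $\C$. When the sticks are i.i.d., the forest is a CMJ forest.

\subsection{Scaling limits}
For births occurring at constant rate during life, Lambert~\cite{Lambert} showed that a version of the contour is a L\'evy process. General CMJ forests were studied by Schertzer and Simatos~\cite{SS1}, who proved three limit theorems under first-moment, or ``short edge'', conditions. Their main result~\cite[Theorem 5.2]{SS1} says that $\C$ has the same finite-dimensional scaling limit as $\H$, slowed down by twice the mean life-length.\footnote{We use the numbering of the arXiv version of June 2015. The contour theorem is Theorem 4.1 in the journal version.} The other two~\cite[Theorems 4.1 and 5.4]{SS1} compare $\H$, and the minima of $\C$, with their counterparts in the underlying Galton--Watson forest.

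The same authors later applied the contour theorem in~\cite{SS3}. In~\cite{SS2}, which concerns life-lengths with infinite mean, they point to the technical problems caused by the unit-speed contour and work with a different contour instead. We know of no proof of the contour theorem other than that of~\cite{SS1}.

We prove the three theorems from scratch. The main one is Theorem~\ref{thm:C} and Corollary~\ref{cor:SS} below. It turns out to require no assumption on the genealogy and no distinction between arithmetic and non-arithmetic life-lengths.

\subsection{Technical challenges} \label{sub:challenges}
The rescaled processes $\H$ and $\C$ may have arbitrarily high peaks in every time interval~\cite[Section 8]{SS1}, so the Galton--Watson argument fails. One must show that the individual visited by the particle at a given time is not on such a peak, although the index of this individual depends on $\H$ itself.

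In~\cite{SS1}, this index is compared with a first passage time of the sum of the life-lengths, and the latter with a deterministic index. Both comparisons use a measure-valued spine process and its description by the ladder variables of the Lukasiewicz path. They also use the scaling limit of the genealogy, and a triangular renewal theorem on a macroscopic horizon which is proved by coupling. We replace this machinery with three observations.
\begin{enumerate}
\item Let $X(u)$ be the height of the point reached after a total stick length $u$ has been climbed. Then $\C(t) \leq x$ if and only if $X((t+x)/2) \leq x$ (Lemma~\ref{lem:switch}). So only the values of $X$ at \emph{deterministic} times matter, and the first comparison disappears.
\item The height $\H(n)$ is stochastically increasing in $n$. Consequently a bound on its upward moves also bounds its downward moves (Lemma~\ref{lem:min}). This replaces every use of the genealogy.
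\item The sticks preceding a first passage time need not be shown to be asymptotically i.i.d. It is enough that events which are unlikely for i.i.d.\ sticks remain unlikely for them, and a crude bound on the renewal measure gives this (Lemma~\ref{lem:renewal}).
\end{enumerate}

Several ingredients are borrowed. The reflection formula of Lemma~\ref{lem:reflection} is~\cite[Lemma 6.3]{SS1}, for which we give a direct proof. The idea of examining a block of sticks before the first passage time also comes from~\cite{SS1}. The process $X$ is the contour used in~\cite{SS2}, after Duquesne~\cite{Duquesne}, and Lemma~\ref{lem:switch} is an instance of the usual switching relation between a monotone function and its inverse. Stochastic monotonicity of a reflected process is Loynes' observation~\cite{Loynes} from queueing theory. The bound on the renewal measure is a classical consequence of Wald's identity.

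\section{Height and contour processes} \label{sec:deterministic}

This section is deterministic.

\subsection{Notation}
We write $\N = \{0,1,\ldots\}$, $[x]$ for the integer part of $x$, $x \wedge y = \min(x,y)$, and $\lvert \cP \rvert$ for the mass of $\cP$. The shift acts on sequences of sticks by $\theta_m \omega = (\omega_{m+k}, k \geq 0)$. Let
\[ W_n = V_0 + \cdots + V_{n-1} \ \text{ and } \ K_n = 2 W_n - \H(n), \quad n \in \N. \]
We assume that $W_n \to \infty$, which holds almost surely for i.i.d.\ sticks.

The height $\H(n)$ is a function of $\omega_0, \ldots, \omega_{n-1}$. It is the sum of the ages at childbearing along the ancestral line of $n$, which is how it is formally defined in~\cite{SS1}. Since $\H(n+1) \leq \H(n) + V_n$, we have $K_{n+1} \geq K_n + V_n$. On $[K_n, K_{n+1}]$, the contour process $\C$ starts from $\H(n)$, rises at unit speed for a duration $V_n$, and then descends at unit speed to $\H(n+1)$. In particular,
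\begin{equation} \label{eq:I}
I(m,n) := \min_{m \leq k \leq n} \H(k) = \min_{[K_m, K_n]} \C, \quad m \leq n.
\end{equation}

The stubs created at any step are strictly higher than all remaining older stubs. Stubs are therefore used on a last-in first-out basis, and the parent relation depends only on the numbers $\lvert \cP_n \rvert$. The \emph{genealogical} height and contour processes $\cH$ and $\cC$ are the processes $\H$ and $\C$ obtained when $\omega_n$ is replaced by a stick of length $1$ with $\lvert \cP_n \rvert$ atoms at $1$. Thus $\cH(n)$ is the number of strict ancestors of $n$.

\subsection{A reflection formula for the height process}

\begin{lemma} \label{lem:reflection}
For $0 \leq m \leq n$, we have $\H(n) - I(m,n) = \H(n-m) \circ \theta_m$.
\end{lemma}

\begin{proof}
Call a stub old if it was created before step $m$. From step $m$ on, an old stub is used only when there is no other stub. Hence the individuals $m, m+1, \ldots$ form vertical translates of the trees built from $\theta_m \omega$. The roots of these trees sit on the old stubs, from highest to lowest, and then at height $0$. So the heights of these roots are non-increasing, and each individual is at least as high as its root. If $r \in [m,n]$ is the root of the translated tree containing $n$, it follows that $I(m,n) = \H(r)$ and $\H(n) - \H(r) = \H(n-m) \circ \theta_m$.
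\end{proof}

\subsection{A switching identity for the contour process}
For $u \geq 0$, let $N(u)$ be the integer $n$ such that $W_n \leq u < W_{n+1}$, and set
\[ X(u) = \H(N(u)) + u - W_{N(u)}. \]

\begin{lemma} \label{lem:switch}
For all $t, x \geq 0$,
\[ \C(t) \leq x \iff X \left( \frac{t+x}{2} \right) \leq x. \]
\end{lemma}

\begin{proof}
Let $g(t) = (t + \C(t))/2$. This function increases at unit speed from $W_n$ to $W_{n+1}$ on $[K_n, K_n + V_n]$, and is constant on $[K_n + V_n, K_{n+1}]$. So for $u \geq 0$ and $n = N(u)$, the last time at which $g \leq u$ is $K_n + u - W_n = 2u - X(u)$. Taking $u = (t+x)/2$, we get
\[ \C(t) \leq x \iff g(t) \leq u \iff t \leq 2u - X(u) \iff X(u) \leq x. \qedhere \]
\end{proof}

\section{Convergence of the height process} \label{sec:height}

\subsection{Probabilistic set-up}
For $p \geq 1$, the sticks are i.i.d.\ under $\P_p$ with the law of some $(V^*_p, \cP^*_p)$. The symbols $\Rightarrow$ and $\fdd$ denote convergence in law and convergence of finite-dimensional distributions under $\P_p$, as $p \to \infty$. We fix a positive sequence $\eps_p \to 0$, set
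\[ \H_p(t) = \eps_p \H([pt]) \ \text{ and } \ \C_p(t) = \eps_p \C(pt), \]
and define $\cH_p$ and $\cC_p$ in the same way.

We use the following standard criterion~\cite[Theorem 3.6]{Billingsley} to compare our assumptions with those of~\cite{SS1}: if $\xi_p$ and $\xi$ are non-negative and integrable, $\xi_p \Rightarrow \xi$ and $\E(\xi_p) \to \E(\xi)$, then $(\xi_p)$ is uniformly integrable. The only limit theorem we need is the weak law of large numbers.

\begin{lemma} \label{lem:LLN}
Let $(\xi_p)$ be centered and uniformly integrable, and let $Z_p(n)$ be a sum of $n$ independent copies of $\xi_p$. Then $\sup_p \E \lvert Z_p(n) \rvert / n \to 0$ as $n \to \infty$.
\end{lemma}

\begin{proof}
Split each step according to whether its absolute value exceeds $A$, and center both parts. This gives $\E \lvert Z_p(n) \rvert \leq A \sqrt n + 2n \, \E(\lvert \xi_p \rvert; \lvert \xi_p \rvert > A)$. Divide by $n$, and let $n \to \infty$ and then $A \to \infty$.
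\end{proof}

\subsection{Comparison with the genealogical height process}
This subsection is not used in the proof of the main theorem. When $0 < \E \lvert \cP^*_p \rvert < \infty$, let $\y^*_p$ have law $\E(\cP^*_p(\cdot)) / \E \lvert \cP^*_p \rvert$. This is the typical age at childbearing along an ancestral line, see Nerman~\cite{Nerman}.

\begin{conditionH}
For every $p$ we have $0 < \E \lvert \cP^*_p \rvert \leq 1$ and $\alpha_p := \E(\y^*_p) < \infty$, and the sequence $(\y^*_p - \alpha_p)$ is uniformly integrable.
\end{conditionH}

In the (sub)critical setting of~\cite{SS1}, Condition T-H asks that $\y^*_p - \alpha_p$ converge in law to a centered variable and that the means of the positive parts converge accordingly. Since $\E \lvert \xi \rvert = 2 \E(\xi^+)$ for centered $\xi$, this implies Condition H. So the next result contains~\cite[Theorem 4.1]{SS1}.

\begin{theorem} \label{thm:H}
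Assume Condition \textnormal{H}. If $(n_p)$ is a sequence in $\N$ such that $(\eps_p \cH(n_p))$ is tight, then $\eps_p (\H(n_p) - \alpha_p \cH(n_p)) \Rightarrow 0$.
\end{theorem}

\begin{proof}
Fix $p$ and $n$. For $1 \leq i \leq \cH(n)$, let $Y_i$ be the age of the $i$th ancestor of $n$ at the birth of the $(i-1)$st one, the $0$th being $n$ itself. Then $\H(n) = Y_1 + \cdots + Y_{\cH(n)}$. Let $\nu$ be the law of $\y^*_p$. We claim that for $k \geq 1$ and Borel $B \subset \R^k$,
\begin{equation} \label{eq:many-to-one}
\P_p \big( \cH(n) \geq k, \ (Y_1, \ldots, Y_k) \in B \big) \leq \nu^{\otimes k}(B).
\end{equation}
This many-to-one inequality is a weak form of~\cite[Lemma 3.13]{SS1}. To prove it, set
\[ q_d = \P_p(0 \text{ is the parent of } d, \ \H(d) \in \cdot \,), \quad d \geq 1. \]
Each atom of $\cP_0$ is used at most once, so $\sum_d q_d \leq \E(\cP^*_p(\cdot)) \leq \nu$. By the decomposition in the proof of Lemma~\ref{lem:reflection}, $m$ is the parent of $m+d$ if and only if $0$ is the parent of $d$ in the forest built from $\theta_m \omega$, with the same age at this birth. This involves only $\omega_m, \ldots, \omega_{m+d-1}$. Once the indices of the first $k$ ancestors of $n$ are specified, the corresponding blocks of sticks are disjoint, hence independent. The left-hand side of~\eqref{eq:many-to-one} thus equals
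\[ \sum_{d_1 + \cdots + d_k \leq n} (q_{d_1} \otimes \cdots \otimes q_{d_k})(B) \leq \nu^{\otimes k}(B), \]
as claimed.

Let $x > 0$, and let $Z_p$ be a random walk with steps distributed as $\y^*_p - \alpha_p$. In~\eqref{eq:many-to-one}, take for $B$ the set of $y$ for which $\lvert \sum_{i \leq j} (y_i - \alpha_p) \rvert$ first exceeds $x$ at $j = k$. Summing over $k \leq h$ and using Doob's maximal inequality, we get
\[ \P_p \big( \lvert \H(n) - \alpha_p \cH(n) \rvert > x, \ \cH(n) \leq h \big) \leq \P \Big( \max_{k \leq h} \lvert Z_p(k) \rvert > x \Big) \leq \frac{\E \lvert Z_p(h) \rvert}{x}. \]
Take $n = n_p$, $x = \eta / \eps_p$ and $h = [M / \eps_p]$ with $\eta, M > 0$. The bound tends to $0$ by Lemma~\ref{lem:LLN}, and by tightness we conclude by letting $M \to \infty$.
\end{proof}

\section{Convergence of the contour process} \label{sec:contour}

\subsection{Main results}

\begin{theorem} \label{thm:C}
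Assume that:
\begin{enumerate}[label={\textnormal{(A\arabic*)}}]
\item \label{A1} $(V^*_p)$ is uniformly integrable and $\E(V^*_p) \to \beta \in (0,\infty)$;
\item \label{A2} $p \eps_p \to \infty$;
\item \label{A3} $(\H_p(t), p \geq 1)$ is tight for every $t > 0$, and for every $\eta > 0$,
\[ \lim_{\delta \to 0} \limsup_{p \to \infty} \P_p(\H_p(\delta) > \eta) = 0. \]
\end{enumerate}
Let $\varphi(t) = t/(2\beta)$. Then $\C_p(t) - \H_p(\varphi(t)) \Rightarrow 0$ for every $t \geq 0$.
\end{theorem}

\begin{corollary} \label{cor:SS}
Assume that $V^*_p \Rightarrow V^*_\infty$, that $\E(V^*_p) \to \beta = \E(V^*_\infty) \in (0,\infty)$ and that $p \eps_p \to \infty$. If $\H_p \fdd \H_\infty$ for a process $\H_\infty$ which is almost surely continuous at $0$, then
\[ (\H_p, \C_p) \fdd (\H_\infty, \H_\infty \circ \varphi). \]
\end{corollary}

\begin{proof}
After discarding finitely many $p$, the first two assumptions give~\ref{A1}. Each sequence $(\H_p(t))$ converges and so is tight. Moreover $\H_\infty(0) = 0$, so that $\limsup_p \P_p(\H_p(\delta) > \eta) \leq \P(\H_\infty(\delta) \geq \eta) \to 0$ as $\delta \to 0$. Hence~\ref{A3} holds and Theorem~\ref{thm:C} applies.
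\end{proof}

\begin{remark}
Corollary~\ref{cor:SS} has the conclusion of~\cite[Theorem 5.2]{SS1} and only some of its hypotheses. We have dropped (sub)criticality and near-criticality, the convergence of $\cP^*_p$, the renewal condition T-C2, the convergence (C3) of the Lukasiewicz path, the convergence (C4) of the genealogical processes, and the positivity of $\H_\infty$.
\end{remark}

Distances between finitely many points of the forest are determined by the values of the contour process and its minima over intervals. The next two results deal with these minima.

\begin{theorem} \label{thm:min}
Under \ref{A1}--\ref{A3}, for all $0 \leq t \leq t'$ we have
\[ \inf_{[t,t']} \C_p - \inf_{[\varphi(t), \varphi(t')]} \H_p \Rightarrow 0. \]
\end{theorem}

\begin{corollary} \label{cor:trees}
Assume \ref{A1}, \ref{A2} and Condition \textnormal{H}, that $\alpha_p \to \alpha < \infty$, and that \ref{A3} holds with $\cH_p$ in place of $\H_p$. Then for all $0 \leq t \leq t'$,
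\begin{equation} \label{eq:trees}
\inf_{[t,t']} \C_p - \alpha \inf_{[2\varphi(t), 2\varphi(t')]} \cC_p \Rightarrow 0.
\end{equation}
If in addition $\cH_p \fdd \cH_\infty$, then
\begin{equation} \label{eq:joint}
(\cH_p, \cC_p, \H_p, \C_p) \fdd \big( \cH_\infty, \ \cH_\infty(\,\cdot\,/2), \ \alpha \cH_\infty, \ \alpha \cH_\infty \circ \varphi \big).
\end{equation}
\end{corollary}

This contains~\cite[Corollary 5.3 and Theorem 5.4]{SS1}, where $\cH_p$ is assumed to converge to a continuous process.

\subsection{Overview of the proof of Theorem~\ref{thm:C}} \label{sub:overview}
Until the end of Section~\ref{sub:proof-min} we assume \ref{A1}--\ref{A3}. Given $s > 0$ and $0 < \delta < s/3$, we consider the window of indices $[a,b]$ around $ps$, of length $k$:
\begin{equation} \label{eq:window}
a = [p(s - \delta)], \quad b = [p(s + \delta)], \quad k = b - a.
\end{equation}
For $p$ large we have $k \leq a$ and $k \leq [3p\delta]$. A random variable $Z$ depending on $p$ and $\delta$ is called \emph{negligible} if
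\[ \lim_{\delta \to 0} \limsup_{p \to \infty} \P_p(\eps_p \lvert Z \rvert > \eta) = 0 \ \text{ for every } \eta > 0. \]
Finite sums of negligible variables are negligible. If $Z$ does not depend on $\delta$, being negligible means that $\eps_p Z \Rightarrow 0$.

By Lemma~\ref{lem:switch}, the task is to compare $X(u)$ with $\H([ps])$ for deterministic $u$ close to $\beta p s$. We show that each differs from $I(a,b)$ by a negligible amount. Section~\ref{sec:preliminary} contains the two inequalities needed for this, and Section~\ref{sec:proofs} concludes.

\section{Preliminary results} \label{sec:preliminary}

\subsection{The minimum over a short window}
For $m \leq n$, Lemma~\ref{lem:reflection} gives $\H(n) \geq \H(m) \circ \theta_{n-m}$. Since shifts preserve $\P_p$,
\begin{equation} \label{eq:monotone}
\H(m) \text{ is stochastically smaller than } \H(n) \text{ for } m \leq n.
\end{equation}
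In particular, $\H(k)$ is negligible by~\ref{A3}.

\begin{lemma} \label{lem:min}
If $n = n(p,\delta)$ is a deterministic integer in $[a,b]$, then $\H(n) - I(a,b)$ is negligible.
\end{lemma}

\begin{proof}
For $M > 0$, the function $f(x) = (\eps_p x) \wedge M$ is non-decreasing and subadditive on $[0,\infty)$. By~\eqref{eq:monotone} and then Lemma~\ref{lem:reflection},
\[ \E_p \big[ f(\H(n)) - f(I(a,b)) \big] \leq \E_p \big[ f(\H(b)) - f(I(a,b)) \big] \leq \E_p \big[ f(\H(k)) \big]. \]
The variable in the first expectation is non-negative, and equals $\eps_p(\H(n) - I(a,b))$ when $\eps_p \H(n) \leq M$. Markov's inequality and~\eqref{eq:monotone} therefore give
\[ \P_p \big( \eps_p (\H(n) - I(a,b)) > \eta \big) \leq \P_p(\H_p(2s) > M) + \frac{1}{\eta} \E_p \big[ (\eps_p \H(k)) \wedge M \big]. \]
Since $\H(k)$ is negligible, the last term vanishes as $p \to \infty$ and then $\delta \to 0$. It remains to let $M \to \infty$ and use the tightness in~\ref{A3}.
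\end{proof}

\subsection{A renewal inequality}

\begin{lemma} \label{lem:renewal}
Let $u \geq 0$, $A > 0$ and $k \in \N$. For every event $B$ depending only on $\omega_0, \ldots, \omega_k$,
\[ \P_p \big( N(u) \geq k, \ \theta_{N(u) - k} \, \omega \in B \big) \leq \frac{\E_p(V_k + A; B)}{\E(V^*_p \wedge A)}. \]
\end{lemma}

\begin{proof}
Let $U = \sum_{j \geq 0} \P_p(W_j \in \cdot \,)$. We have $N(u) = j + k$ if and only if
\[ u - W_{k+1} \circ \theta_j < W_j \leq u - W_k \circ \theta_j. \]
The sequence $\theta_j \omega$ has law $\P_p$ and is independent of $W_j$. Summing over $j \geq 0$, we find that the probability in the statement equals
\[ \E_p \big[ U \big( (u - W_{k+1}, u - W_k] \big); B \big]. \]
This interval has length $V_k$, so it suffices to show that for $x \in \R$ and $v > 0$,
\[ U((x, x+v]) \, \E(V^*_p \wedge A) \leq v + A. \]
As $V_j$ is independent of $W_j$, the left-hand side is the expected total length of the intervals $(W_j, W_j + (V_j \wedge A)]$ with $W_j \in (x, x+v]$. These intervals are disjoint and contained in $(x, x+v+A]$.
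\end{proof}

\section{Proof of Theorems~\ref{thm:C} and~\ref{thm:min}} \label{sec:proofs}

\subsection{The process $X$ at a deterministic time}

\begin{prop} \label{prop:X}
Let $s > 0$ and let $u_p \geq 0$ be deterministic with $u_p / p \to \beta s$. Then $\eps_p X(u_p) - \H_p(s) \Rightarrow 0$.
\end{prop}

\begin{proof}
Write $N = N(u_p)$ and recall~\eqref{eq:window}. Set $Z = 0$ if $N < k$, and otherwise
\[ Z = \H(N) - I(N-k, N) + V_N = (\H(k) + V_k) \circ \theta_{N-k}, \]
where the second equality is Lemma~\ref{lem:reflection}. We first show that $Z$ is negligible. By~\ref{A1}, there is $A$ such that $\E(V^*_p \wedge A) \geq \beta/2$ for $p$ large. For such $p$, Lemma~\ref{lem:renewal} with $B = \{ \eps_p (\H(k) + V_k) > \eta \}$ gives
\[ \P_p(\eps_p Z > \eta) \leq \frac{2}{\beta} \, \E_p(V_k + A; B). \]
Both $\H(k)$ and $V_k$ are negligible, so $\P_p(B)$ vanishes as $p \to \infty$ and then $\delta \to 0$. By the uniform integrability of $(V^*_p)$, so does the above bound.

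Next, Lemma~\ref{lem:LLN} gives $W_a / p \Rightarrow \beta(s - \delta)$ and $W_b / p \Rightarrow \beta(s + \delta)$. Hence $a \leq N \leq b$ with probability tending to $1$. On this event and for $p$ large, we have $0 \leq N - k \leq a \leq N$, so that $I(N-k, N) \leq \H(a)$ and
\[ I(a,b) \leq \H(N) \leq X(u_p) \leq \H(N) + V_N \leq \H(a) + Z. \]
By Lemma~\ref{lem:min} with $n = a$, it follows that $X(u_p) - I(a,b)$ is negligible. By the same lemma, so is $\H([ps]) - I(a,b)$. The difference $X(u_p) - \H([ps])$ is thus negligible, and it does not depend on $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
The case $t = 0$ is trivial. Let $t > 0$ and $s = \varphi(t)$, and for $x \geq 0$ set
\[ X_p^x = \eps_p X \left( \frac{pt + x / \eps_p}{2} \right). \]
By~\ref{A2}, the argument of $X$ divided by $p$ tends to $t/2 = \beta s$. So for each fixed $x$, Proposition~\ref{prop:X} gives $X_p^x - \H_p(s) \Rightarrow 0$. By Lemma~\ref{lem:switch}, $\C_p(t) \leq x$ if and only if $X_p^x \leq x$.

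Fix $\eta > 0$. If $\C_p(t) > \H_p(s) + 2\eta$, choose $x \in \eta\N$ in $[\H_p(s) + \eta, \H_p(s) + 2\eta]$. Then $\C_p(t) > x$, and so $X_p^x > x \geq \H_p(s) + \eta$. If $\C_p(t) < \H_p(s) - 2\eta$, choose $x \in \eta\N$ in $[\H_p(s) - 2\eta, \H_p(s) - \eta]$. Then $\C_p(t) \leq x$, and so $X_p^x \leq x \leq \H_p(s) - \eta$. Therefore, for every $M > 0$,
\[ \P_p \big( \lvert \C_p(t) - \H_p(s) \rvert > 2\eta \big) \leq \P_p(\H_p(s) > M) + \sum_{\substack{x \in \eta\N \\ x \leq M + 2\eta}} \P_p \big( \lvert X_p^x - \H_p(s) \rvert \geq \eta \big). \]
The sum has a fixed finite number of terms, each tending to $0$ as $p \to \infty$. Letting $M \to \infty$ and using~\ref{A3} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:min}} \label{sub:proof-min}
If $t = 0$ both infima are $0$, and the case $t = t'$ is Theorem~\ref{thm:C}. So let $0 < t < t'$. Let $[a,b]$ and $[a',b']$ be the windows~\eqref{eq:window} for $s = \varphi(t)$ and $s' = \varphi(t')$, with $2\delta < s' - s$. Lemma~\ref{lem:LLN}, \ref{A2} and~\ref{A3} give $K_{[pr]} / p \Rightarrow 2 \beta r$ for every $r > 0$. Hence, with probability tending to $1$,
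\[ K_a \leq pt \leq K_b \leq K_{a'} \leq pt' \leq K_{b'}. \]
On this event,~\eqref{eq:I} shows that $\inf_{[pt, pt']} \C$ and $I([ps], [ps'])$ both lie between $I(a,b')$ and $I(b,a')$. Now $I(a,b')$ is the smallest of $I(a,b)$, $I(b,a')$ and $I(a',b')$, while $I(b,a') \leq \H(b) \wedge \H(a')$. Thus
\[ 0 \leq I(b,a') - I(a,b') \leq \big( \H(b) - I(a,b) \big) + \big( \H(a') - I(a',b') \big), \]
which is negligible by Lemma~\ref{lem:min}. \qed

\subsection{Proof of Corollary~\ref{cor:trees}}
Let $D = \H - \alpha \cH$. If $n_p = O(p)$, then $(\eps_p \cH(n_p))$ is tight by~\eqref{eq:monotone} for the genealogical forest, and Theorem~\ref{thm:H} gives
\begin{equation} \label{eq:D}
\eps_p D(n_p) \Rightarrow 0.
\end{equation}
In particular $\H_p$ satisfies~\ref{A3}. So Theorems~\ref{thm:C} and~\ref{thm:min} apply to the chronological forest, and also to the genealogical one with $1$ in place of $\beta$. Theorem~\ref{thm:C} and~\eqref{eq:D} give~\eqref{eq:joint}.

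With $m = [p\varphi(t)]$ and $n = [p\varphi(t')]$, Theorem~\ref{thm:min} reduces~\eqref{eq:trees} to
\[ \eps_p \Big( \min_{m \leq j \leq n} \H(j) - \alpha \min_{m \leq j \leq n} \cH(j) \Big) \Rightarrow 0. \]
By Lemma~\ref{lem:reflection} for both forests, the left-hand side equals $\eps_p D(n) - \eps_p D(n-m) \circ \theta_m$. Both terms vanish by~\eqref{eq:D}. \qed

\end{document}
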